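\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[algosection,algoruled,vlined,linesnumbered]{algorithm2e}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\sig}{sig}

\title{Constant delay Gray code enumeration of poset ideals\\ in a prescribed range of sizes}
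\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that, for any poset and any two sizes $a<b$, enumerates the ideals having at least $a$ and at most $b$ elements with constant worst-case delay. It uses polynomial space and polynomial time for the initialization. Consecutive ideals differ in at most two elements if $b\ge a+2$, and in at most three if $b=a+1$. Both bounds are best possible. This extends and sharpens a recent theorem of Brenner and Fink, who obtained constant delay and three changes per step for the set of all ideals.

For the ideals of a single size in a poset of width $\omega$, we obtain delay $\Oh(\omega)$, improving the bound $\Oh(\omega^2)$ of Coumes, Bouadi, Nourine and Termier. Here consecutive ideals differ in at most six elements, which is again best possible.
\end{abstract}

\section{Introduction}

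\subsection{Combinatorial enumeration}

An enumeration algorithm visits every member of an implicitly given family once. Its \emph{delay} is the longest time between two visits. It is \emph{loopless} if the delay is bounded by an absolute constant. It runs in \emph{constant amortized time} if, apart from a polynomial initialization, its total time is linear in the size of the family.

For families of sets, such bounds are possible because the algorithm keeps the current set in an array and only reports the changes. A listing is a \emph{$d$-Gray code} if the symmetric difference of any two consecutive sets has at most $d$ elements. It is \emph{cyclic} if this also holds for the last and the first set. M\"utze~\cite{mutze} surveys the subject. All algorithms below are deterministic and run on a random access machine with words of $\Oh(\log n)$ bits, where $n$ is the size of the ground set.

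\subsection{Enumeration algorithms for posets}

Let $(P,\preceq)$ be a poset on $n$ elements. An \emph{ideal} is a downward-closed subset of $P$, and the \emph{width}~$\omega$ is the largest size of an antichain. We write $\id_{a,b}(P)$ for the set of ideals $I$ with $a\le |I|\le b$, and $N_k$ for the number of ideals of size $k$.

The set of all ideals has received the most attention. Steiner~\cite{steiner} listed it in amortized time $\Oh(n)$ per ideal and Squire~\cite{squire} in amortized time $\Oh(\log n)$. Pruesse and Ruskey~\cite{pr} showed that it always has a $2$-Gray code; see also Habib, Medina, Nourine and Steiner~\cite{hmns}. For a long time, constant time per ideal was known only for special classes, among them forests~\cite{kr}, interval orders~\cite{hns}, and locally planar posets and posets of interval dimension two~\cite{ueckerdt}. Brenner and Fink~\cite{bf} recently settled the general case. They compute a $3$-Gray code of all ideals with constant delay, using $\Oh(n^3)$ space and initialization time, and they leave open whether two changes suffice. The related problem of walking along the edges of poset polytopes is discussed in~\cite{chmv}.

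Much less is known when the size of the ideals is restricted. Ideals of a fixed size can be listed by single exchanges in series-parallel posets~\cite{pr} and in interval orders~\cite{hns}. The latter paper also lists all ideals of an interval order by non-decreasing size in Gray code order. If $P$ is an antichain, then $\id_{a,b}(P)$ consists of consecutive levels of a hypercube, for which Gregor and M\"utze~\cite{gm} give a loopless $2$-Gray code. For arbitrary posets, Wild~\cite{wild} enumerates the ideals of size $k$ in time $\Oh(n^3)$ per ideal, and Coumes, Bouadi, Nourine and Termier~\cite{cbnt} achieve delay $\Oh(\omega^2)$. We know of no better bound for general ranges of sizes, even for the ideals of size at most $k$.

\subsection{Our results}

Our main result is that constant delay is possible for every range containing at least two sizes.

\begin{theorem}\label{thm:main}
Given a poset $P$ on $n$ elements and integers $0\le a<b\le n$, the set $\id_{a,b}(P)$ can be enumerated with constant worst-case delay, using $n^{\Oh(1)}$ space and $n^{\Oh(1)}$ time for the initialization. The listing is a cyclic $2$-Gray code if $b\ge a+2$, and a cyclic $3$-Gray code if $b=a+1$.
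\end{theorem}

All hidden constants are independent of $P$, $a$ and $b$. The special case $a=0$, $b=n$ gives the constant delay of~\cite{bf} with two changes in place of three. Our polynomial bounds for space and initialization have a larger degree than theirs, and we do not try to optimize it.

For a single size, we do not reach constant delay in general, but we prove the following.

\begin{theorem}\label{thm:single}
Let $0<k<n$. The ideals of size $k$ can be enumerated as a cyclic $6$-Gray code with worst-case delay $\Oh(\min\{\omega,k,n-k\})$, using $n^{\Oh(1)}$ space and initialization time. Such a code can also be computed in polynomial space and total time
\[\Oh\bigl(N_k+\min\{N_{k-1},N_{k+1}\}\bigr)+n^{\Oh(1)}.\]
\end{theorem}

Thus every single size takes constant amortized time whenever $N_0,\dots,N_n$ is unimodal. Summing over $k$ gives a result for all posets.

\begin{corollary}\label{cor:sorted}
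The ideals of any poset can be enumerated by non-decreasing size as a $6$-Gray code, in constant amortized time and polynomial space.
\end{corollary}

None of the constants $2$, $3$ and $6$ can be lowered, regardless of the running time (Proposition~\ref{prop:lower}).

\paragraph{Finding the ideals}
The analysis in~\cite{bf} pays for its work with small antichains. Under a size restriction, these need not correspond to visited ideals. For example, two mutually incomparable chains with $m$ elements each have $m^2$ incomparable pairs, but only $\Oh(m)$ ideals of size $m$ or $m+1$. We therefore use a different method. We find each element that can be added to an ideal $I$ as the first position in which $I$ differs from a previously computed ideal \emph{of the same size}. Both that ideal and the position can be found in constant time. In this way, we build a spanning tree of $\id_{a,b}(P)$ in linear time without enumerating ideals outside the range.

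\paragraph{Gray code listings and delay}
The Gray codes are defined recursively along this tree. The whole tree is too large to store, so we build it in pieces of polynomial size. We find suitable pieces by running the constructions for sibling subtrees in parallel. An output queue then gives the worst-case bound.

\medskip
Section~\ref{sec:tree} contains the construction of the tree. Section~\ref{sec:gray} describes the Gray codes and the lower bounds. In Section~\ref{sec:delay}, we pass to polynomial space and worst-case delay.

\section{Constant amortized time construction of a spanning tree}\label{sec:tree}

In this section, we fix integers $a\le k<b$, and we allow memory proportional to the output, up to a polynomial factor.

\subsection{Preliminaries}

We assume that $P=[n]=\{1,\dots,n\}$ and that $x\prec y$ implies $x<y$. The words \emph{smallest} and \emph{largest}, the operators $\min$ and $\max$, and all intervals refer to these labels. We identify sets with binary strings of length $n$, and write $I+y$ and $I-x$ for adding and removing one element. The upset and downset generated by $Z$ are $\up Z$ and $\dn Z$.

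For an ideal $I$, let $\Add(I)$ be the set of minimal elements of the poset $P\setminus I$, and let $\Rem(I)$ be the set of maximal elements of $I$. Put $\tp(I)=\max(I\cup\{0\})$ and $\gap(I)=\min([n+1]\setminus I)$. Whether $z\in\Add(I)$ depends only on $I\cap[z]$. Conversely, as $P\setminus I=\up\Add(I)$, we have
\begin{equation}\label{eq:prefix}
I\cap[p]=[p]\setminus\up\bigl(\Add(I)\cap[p]\bigr)\qquad\text{for } 0\le p\le n.
\end{equation}
By \emph{duality} we mean reversing the order and the labels and complementing all ideals. This exchanges $\Add$ with $\Rem$ and $\tp$ with $\gap$.

\paragraph{The tree}
We use a two-sided variant of the ideal tree (see~\cite{hmns,ueckerdt}), given by a parent rule as in reverse search~\cite{af}. Let $D\subseteq U$ be ideals with $|D|\le b$ and $|U|\ge a$. The nodes of $T[D,U]$ are the ideals $I\in\id_{a,b}(P)$ with $D\subseteq I\subseteq U$. The root is $\rho=D\cup(U\cap[\pi])$, where $\pi$ is chosen so that $|\rho|$ is as close to $k$ as possible. For a node $I$, put
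\[R(I)=\rho\setminus I,\quad S(I)=I\setminus\rho,\quad \lo(I)=\min(R(I)\cup\{\pi+1\}),\quad \hi(I)=\max(S(I)\cup\{\pi\}).\]
Then $I$ agrees with $U$ before position $\lo(I)$, and with $D$ after position $\hi(I)$. The parent of $I\ne\rho$ is
\[I-\hi(I)\ \text{ if } |I|>k,\qquad\qquad I+\lo(I)\ \text{ if } |I|\le k.\]
In the first case $S(I)\neq\emptyset$, since $|\rho|\le k$ or $\rho=D$. Thus $\hi(I)\in I\setminus D$, while all larger elements of $I$ lie in the ideal $D$. Hence $\hi(I)\in\Rem(I)$. The second case is dual. So the parent is a node, and it is closer to $\rho$, which shows that we have defined a tree. Put
\[X(I)=\{x\in\Rem(I)\setminus D: x<\lo(I)\},\qquad Y(I)=\{y\in\Add(I)\cap U: y>\hi(I)\}.\]
If $k\le|I|<b$, then $I$ has the \emph{upper children} $I+y$ with $y\in Y(I)$. If $a<|I|\le k+1$, it has the \emph{lower children} $I-x$ with $x\in X(I)$. There are no other children. We write $T=T[\emptyset,P]$.

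To \emph{construct} such a tree means to create a record for each node, holding a pointer to the parent and the element in which the two differ. The aim of this section is the following result.

\begin{proposition}\label{prop:core}
There is an absolute constant $c$ such that $T[D,U]$ can be constructed in time $\Oh(N+n^c)$, where $N$ is its number of nodes. During the first $t$ steps, the memory used and all stored numbers are bounded by a polynomial in $n$ and $t$.
\end{proposition}

It suffices to treat $T$, as we may pass to the poset $U\setminus D$ and subtract $|D|$ from $a$, $k$ and $b$.

\paragraph{Signatures}
The \emph{signature} of an ideal $I$ is $\sig(I)=\Add(I)\cap[\tp(I)]$. By~\eqref{eq:prefix}, the ideal $I$ consists of the $|I|$ smallest elements of $P\setminus\up\sig(I)$. So an ideal is determined by its size and its signature.

\begin{lemma}\label{lem:greedy}
Let $I$ be an ideal, let $\theta<\tp(I)$, and put $Z=\Add(I)\cap[\theta]$. There is an ideal $G$ of size $|I|$ with signature $Z$, and it agrees with $I$ on $[\theta]$. If $Z\ne\sig(I)$, then
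\[\theta<\tp(G)<\tp(I)\qquad\text{and}\qquad \min(G\sd I)=\min(\sig(I)\setminus Z).\]
\end{lemma}

\begin{proof}
The ideal $Q=P\setminus\up Z$ contains $I$, and it agrees with $I$ on $[\theta]$ by~\eqref{eq:prefix}. Let $G$ be the ideal formed by the $|I|$ smallest elements of $Q$. Since $|I\cap[\theta]|<|I|$, it agrees with $I$ on $[\theta]$, and $\tp(G)>\theta$. Therefore $\sig(G)=\Add(Q)\cap[\tp(G)]=Z$.

Suppose that $y=\min(\sig(I)\setminus Z)$ exists. By~\eqref{eq:prefix}, $Q$ and $I$ agree on $[y-1]$. Also $y\in Q\setminus I$, as $\Add(I)$ is an antichain. From $y<\tp(I)$ we get $|Q\cap[y]|\le|I|$, so $y=\min(G\sd I)$. Finally, $G$ and $I$ are distinct subsets of $Q$ of equal size and $G$ is an initial segment of $Q$. Hence $\tp(G)<\tp(I)$.
\end{proof}

\subsection{Description of the algorithm}

The nodes of the form $[p]$ are handled directly. Every other node $I$ has $\gap(I)<\tp(I)$. For $\alpha<\beta$, the \emph{cell} $(\alpha,\beta)$ consists of the nodes with $\gap(I)=\alpha$ and $\tp(I)=\beta$. A non-empty cell is the node set of $T[D,U]$, where
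\[D=[\alpha-1]\cup\dn\beta\qquad\text{and}\qquad U=[\beta]\setminus\up\alpha,\]
and we may take $\alpha\le\pi<\beta$. We construct the trees of all cells in order of increasing $\beta-\alpha$, each by breadth-first search. Afterwards, we compute the parent pointers of $T$.

For the rest of this section, $D$, $U$, $\pi$, $R$, $S$, $\lo$, $\hi$, $X$ and $Y$ refer to the tree of the cell under consideration. No element of $\Add(I)$ is strictly above $\alpha$ in $P$, and no element of $\Rem(I)$ is strictly below $\beta$. Hence
\[Y(I)=\Add(I)\cap(\hi(I),\beta)\qquad\text{and}\qquad X(I)=\Rem(I)\cap(\alpha,\lo(I)).\]

The \emph{upper name} of $I$ is the set $\Add(I)\cap[\hi(I)]$. Its union with $Y(I)$ is $\sig(I)$. We store such sets as increasing sequences in one trie shared by all cells, and represent a set by a pointer into this trie. Each trie node $Z$ has a parent pointer, an array of child pointers, and an array of entries $\mathrm{Table}[Z,j]$ for $0\le j\le n$. Such an entry is either empty or points to the record of the ideal with signature $Z$ and size $j$. With lazy initialization of arrays~\cite[Exercise~2.12]{ahu}, a trie node is created in constant time. So appending an element to a set, or deleting its largest element, takes constant time.

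Algorithm~\ref{alg:children} is applied to every node $I$ with $k\le|I|<b$. The dual procedure creates the lower children of every node with $a<|I|\le k+1$. It uses the \emph{lower name} $\Rem(I)\cap[\lo(I),n]$ and a second trie.

\begin{algorithm}[ht]
\caption{Creating the upper children of a node $I$ in its cell.}\label{alg:children}
$\theta\gets\hi(I)$, and $Z\gets$ the upper name of $I$\;
\While{$\mathrm{Table}[Z,|I|]$ points to an ideal $G$}{
$y\gets$ the first position after $\theta$ in which $G$ and $D$ differ\;
Create the child $I+y$, with upper name $Z$\;
$\theta\gets y$, and $Z\gets Z+y$\;
}
$\mathrm{Table}[Z,|I|]\gets I$\;
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:children} creates exactly the upper children of $I$, with their correct upper names, and enters $I$ under its signature.
\end{lemma}

\begin{proof}
Assume that this holds for all nodes processed before $I$. The invariant of the loop is that $\hi(I)\le\theta<\beta$ and $Z=\Add(I)\cap[\theta]$. If $Z=\sig(I)$, then the table entry can only belong to $I$. It is therefore still empty, and the loop ends.

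Otherwise, let $G$ be as in Lemma~\ref{lem:greedy}. As $\alpha\le\theta$, it lies in a cell $(\alpha,\beta')$ with $\beta'<\beta$. That cell is finished and $|G|=|I|$, so the entry points to $G$. Since $I$ agrees with $D$ after $\theta$, we have $y=\min(G\sd I)$, which is the next element of $Y(I)$. The upper name of $I+y$ is $\Add(I)\cap[y-1]=Z$.
\end{proof}

\subsection{Implementation}

It remains to find the position $y$ in constant time, to supply the names that are not inherited from a parent, and to link the cells. We use three standard tools.
\begin{itemize}
\item After linear preprocessing of a rooted tree, the ancestor of a given node at a given depth can be found in constant time~\cite{la}.
\item After linear preprocessing of an array, the minimum of any subarray can be found in constant time~\cite{lca}.
\item In a given rooted tree with $m$ nodes, any sequence of $q$ operations of the forms ``delete a non-root node'' and ``find the nearest undeleted ancestor of a node, possibly the node itself'' takes time $\Oh(m+q)$~\cite{gt}.
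\end{itemize}

\paragraph{Comparing with a pattern}
The \emph{patterns} are the sets $[p]$ and the sets $D$, $U$, $D-\beta$, $U+\alpha$ of all cells. A \emph{fragment} is the restriction of a pattern to an interval of positions, where the interval is part of the data. There are polynomially many fragments, and we give equal fragments the same identifier. In polynomial time, we tabulate:
\begin{itemize}
\item the restrictions and the number of ones of each fragment;
\item the first and the last difference between each fragment and each pattern;
\item for any two fragments on adjacent intervals, the longest prefix and the longest suffix of their concatenation that is a fragment.
\end{itemize}
The next proof adapts the idea of covering a text by maximal pieces of a pattern, which is used in dynamic string matching~\cite{alls}.

\begin{lemma}\label{lem:segments}
A finished cell can be preprocessed in linear time so that the following take constant time for each of its nodes $K$.
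\begin{enumerate}[(i)]
\item Given $\theta$, the number $|K\cap[\theta]|$ and a pattern, find the first difference between $K$ and the pattern after $\theta$, and the last difference up to $\theta$.
\item Find the longest suffix of $K$ or of $K-\beta$ that is a fragment, and the longest prefix of $K$ or of $K+\alpha$ that is a fragment.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a tree $T^+$ from the tree of the cell by contracting every lower child into its parent. The image of $K$ has depth $|S(K)|$. The path to it adds the elements of $S(K)$ in increasing order, and $K$ agrees with each node $v$ of this path on $(\pi,\hi(v)]$.

We mark nodes of $T^+$ from the top down, beginning with the root. Let $v$ be another node, with parent $v'$ and nearest marked proper ancestor $u$. Let $w(v)$ be the restriction of $v$ to $(\hi(u),\hi(v)]$, and mark $v$ if $w(v)$ is not a fragment. The string $w(v)$ is a concatenation of at most three fragments: $w(v')$ if $v'$ is unmarked, then a part of $D$, and then a single one taken from $U$. So the marking takes constant time per node.

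The values $\hi(u)$ of the marked nodes on the path to $K$ cut the restriction of $K$ to $(\pi,n]$ into \emph{segments}. The dual construction, with a tree $T^-$, cuts the restriction to $[\pi]$ into segments. Every segment is a concatenation of at most three stored fragments. Apart from the two outermost segments of $K$, no segment is itself a fragment. The $i$-th segment to the right or left of $\pi$ is obtained by an ancestor query in the corresponding tree of marked nodes.

For (i), observe that
\begin{align*}
|S(K)\cap[\theta]|&=|S(K)|-|K\setminus[\theta]|+|D\setminus[\theta]| &&\text{if }\theta\ge\pi,\\
|R(K)\setminus[\theta]|&=|R(K)|-|U\cap[\theta]|+|K\cap[\theta]| &&\text{if }\theta<\pi.
\end{align*}
Take the ancestor of $K$ at this depth in $T^+$ or $T^-$, respectively. The number of its marked ancestors, which we store with it, tells us the segments containing $\theta$ and $\theta+1$, up to an error of one. From there we compare with the pattern, one fragment at a time. A segment that is not a fragment must contain a difference, so only a constant number of segments is read.

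For (ii), the desired suffix cannot contain an entire inner segment. We merge fragments from the right for as long as the result is a fragment, which again involves only a constant number of segments. For $K-\beta$, we replace $D$ by $D-\beta$ in the final fragment, which lies on $(\hi(K),n]$. Prefixes are dual.
\end{proof}

In Algorithm~\ref{alg:children}, the ideal $G$ lies in a finished cell, and $|G\cap[\theta]|=|I|-|D\setminus[\theta]|$ is known. Each child therefore costs constant time.

\paragraph{Computing the missing names}
Upper children receive their upper names from their parents, and lower children their lower names. The names of the root are computed directly. We still need upper names for the other nodes of size $k$, and lower names for the other nodes of size $k+1$. Such nodes exist only if the root of the cell has size $k$, so assume this. The nodes of size $k$ with $|R(I)|=t$ form a layer $L_t$ at depth $2t$. The nodes of size $k+1$ with $|R(I)|=t$ form a layer $L'_t$ at depth $2t+1$. We treat each layer as soon as the search has created it. For $t\le1$, the layers have polynomial size, and we compute all their data directly.

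\begin{lemma}\label{lem:names}
For $t\ge2$, the upper names in $L_t$ can be computed in time $\Oh(|L_{t-2}|+|L_{t-1}|+|L_t|+n)$. The analogous bound holds for the lower names in $L'_t$.
\end{lemma}

\begin{proof}
Put $M_t=L_{t-1}\cup L_t$. We order sets lexicographically, with $J$ before $I$ if $\min(I\sd J)\in J$. We claim that the upper name of $I\in L_t$ is
\begin{equation}\label{eq:name}
\{\alpha\}\cup\{\min(I\sd J): J\in M_t\text{ comes before }I\}.
\end{equation}
If $z\ne\alpha$ belongs to the upper name, then $J=I+z-\hi(I)$ is an ideal in $M_t$, it comes before $I$, and $\min(I\sd J)=z$. Conversely, let $J\in M_t$ come before $I$, and let $z=\min(I\sd J)$. All elements strictly below $z$ in $P$ lie in $J\cap[z-1]\subseteq I$, so $z\in\Add(I)$. If $z>\hi(I)$, then $J$ contains $(I\cap[\hi(I)])\cup D=I$ as well as $z$, contrary to $|J|=|I|$. This proves the claim.

Suppose that we know the sorted list $I_1,I_2,\dots$ of $M_t$ and the numbers $d_i=\min(I_{i-1}\sd I_i)$. For $h<i$, we have $\min(I_h\sd I_i)=\min\{d_{h+1},\dots,d_i\}$. So the sets $Z_i$ that \eqref{eq:name} assigns to the $I_i$ satisfy $Z_1=\{\alpha\}$ and $Z_i=(Z_{i-1}\cap[d_i-1])+d_i$. Following this recurrence in the trie takes linear total time.

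To obtain the sorted list, call the restrictions of $I$ to $[\pi]$ and to $(\pi,n]$ its left and right half. We maintain the sorted list of distinct left halves in $M_t$ and the sorted list of distinct right halves in $L_t$. Each node stores the ranks of its halves. Each list stores the first differences of consecutive entries, prepared for range minimum queries. This gives the first difference of any two entries in constant time.

A node $I\in M_t$ equals $I^\circ-\lo(I)+\hi(I)$, where $I^\circ\in M_{t-1}$ is its grandparent. If $\lo(I)<\lo(J)$, then the left halves of $I$ and $J$ first differ at $\lo(I)$, and that of $J$ comes first. If $\lo(I)=\lo(J)$, they have the same order and first difference as the left halves of $I^\circ$ and $J^\circ$.

For $I,J\in L_t$, the increasing sequences $S(I)$ and $S(J)$ have equal length and extend $S(I^\circ)$ and $S(J^\circ)$. If the right halves of $I^\circ$ and $J^\circ$ are distinct, their order and first difference therefore carry over. Otherwise, both are determined by $\hi(I)$ and $\hi(J)$.

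Thus both lists are obtained by radix sorting pairs that consist of a label and an earlier rank. Nodes with equal left halves lie in the same layer, so a further radix sort by the two ranks orders $M_t$, and each $d_i$ takes constant time. The proof for $L'_t$ is dual, with $I-z+\lo(I)$ in the role of~$J$.
\end{proof}

\paragraph{Linking the cells}
Once all cells are finished, every ideal in $\id_{a,b}(P)$ has exactly one record.

\begin{lemma}\label{lem:link}
The parent pointers of $T$ can now be computed in time $\Oh(N)+n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
The parent in $T$ of a node $K$ in cell $(\alpha,\beta)$ with $|K|>k$ is $K-\beta$. We find its record by sorting. For an ideal $J$, let $p$ be least such that the restriction of $J$ to $(p,n]$ is a fragment. The \emph{key} of $J$ consists of this fragment and the set $\Add(J)\cap[p]$. It depends only on $J$, and it determines $J$ by~\eqref{eq:prefix}.

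We compute the keys of all nodes $K$ with $|K|\ge k$, and of all sets $K-\beta$ with $|K|>k$. For nodes of the form $[j]$, this is trivial. In all other cases, Lemma~\ref{lem:segments}(ii) gives $p$ and the fragment. We have $p\le\hi(K)$, because $D$ and $D-\beta$ are patterns. So the second part of the key is the intersection of $[p]$ with the upper name of $K$. In the trie, this is the nearest ancestor of that name whose last element is at most $p$. We answer these queries in order of decreasing $p$, deleting trie nodes as their last elements become too large. The trie has $\Oh(N)+n^{\Oh(1)}$ nodes, so this takes the claimed time. A radix sort of the keys now matches each $K-\beta$ with its record. The parents $K+\alpha$ of the nodes with $|K|\le k$ are found dually.
\end{proof}

\paragraph{Complexity analysis}
\begin{proof}[Proof of Proposition~\ref{prop:core}]
There are at most $n^2$ cells, and each of their trees has depth at most $n$. By Lemmas~\ref{lem:correct}--\ref{lem:names}, a cell costs constant time per node plus a polynomial in $n$. The cells are disjoint, and Lemma~\ref{lem:link} completes the construction. Every array has length polynomial in $n$ and the number of records created so far, which gives the statement on memory and numbers.
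\end{proof}

\section{Gray code enumeration in a range of sizes}\label{sec:gray}

In this section, we derive the Gray codes from the tree $T$. From now on, $0\le a\le k<b\le n$, and $\lo$, $\hi$, $X$ and $Y$ refer to $T$, with $\pi=k$ and root $[k]$.

\subsection{Recursive structure}

The \emph{distance} of two ideals is the size of their symmetric difference, and ideals at distance one are \emph{neighbors}. Nodes of size $k$ are called \emph{central}. Let $T^*$ arise from $T$ by attaching each central node other than the root to its grandparent. The \emph{branch} $B(v)$ consists of $v$ and its descendants in $T^*$.

For a central node $I$, let $H(I)$ be the bipartite graph on $X(I)\cup Y(I)$ in which $x\in X(I)$ and $y\in Y(I)$ are adjacent if $x\not\prec y$. The children of $I$ in $T^*$ are the ideals $I+y$ with $y\in Y(I)$, the ideals $I-x$ with $x\in X(I)$ provided that $k>a$, and the central nodes $I_{xy}=I-x+y$ for the edges $xy$ of $H(I)$.

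\begin{lemma}\label{lem:siblings}
Let $v$ be a node with $k\le|v|<b$, and let $I$ be a central node.
\begin{enumerate}[(i)]
\item If $y<y'$ lie in $Y(v)$, then $y'\in Y(v+y)$.
\item If $xy$ and $x'y$ are edges of $H(I)$ with $x'<x$, then $x'\in X(I_{xy})$.
\item If $xy$ and $xy'$ are edges of $H(I)$ with $y<y'$, then $y'\in Y(I_{xy})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\hi(v+y)=\hi(I_{xy})=y$ and $\lo(I_{xy})=x$, so the conditions on the labels hold. Adding $y$ does not prevent adding $y'$. In (ii), $x'$ remains maximal because $x'\not\prec y$. In (iii), $y'$ can still be added because $x\not\prec y'$.
\end{proof}

In each case, the branch of one child thus reaches a neighbor of another child, if the range permits. We use these ideals to pass from one branch to the next.

\subsection{Ranges with at least three sizes}

Let $b\ge a+2$ and choose $k=a+1$. A \emph{tour} of a set of ideals is a listing in which consecutive ideals have distance at most two.

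\begin{lemma}\label{lem:upper}
If $|v|>k$ and $u$ is a child of $v$ in $T^*$, then $B(v)$ has a tour from $v$ to $u$.
\end{lemma}

\begin{proof}
We use induction on $|B(v)|$. Let the children be $v_i=v+y_i$ with $y_1<\dots<y_m$, and let $u=v_j$. If they have size $b$, they are leaves, and we list them after $v$ with $u$ last.

Otherwise, $v_i+y_h$ is a child of $v_i$ and a neighbor of $v_h$ whenever $i<h$. Let $i_1<\dots<i_r=m$ be the elements of $([m]\setminus\{j\})\cup\{m\}$. Start with $v$. For $s=1,\dots,r-1$, append a tour of $B(v_{i_s})$ from $v_{i_s}$ to $v_{i_s}+y_{i_{s+1}}$. We are now at a neighbor of $v_m$. Append a tour of $B(v_m)$ from a child of $v_m$ to $v_m$, or just $v_m$ if it is a leaf. If $j\ne m$, finish with a tour of $B(v_j)$ from $v_j+y_m$ to $v_j$.
\end{proof}

\begin{lemma}\label{lem:central}
For every central node $I$, the branch $B(I)$ has the following tours:
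\begin{enumerate}[(i)]
\item one that starts at $I$ and ends within distance one of $I$;
\item for each $x\in X(I)$, one that starts within distance one of $I$ and ends at $I-x$;
\item if $b=k+1$, for each $y\in Y(I)$, one that starts within distance one of $I$ and ends at $I+y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|B(I)|$. First consider edges $x_1y,\dots,x_ry$ of $H(I)$ with $x_1>\dots>x_r$. For $i=1,\dots,r-1$, take the tour (ii) of $B(I_{x_iy})$ that ends at $I_{x_iy}-x_{i+1}$. It exists by Lemma~\ref{lem:siblings}, and its end is a neighbor of $I_{x_{i+1}y}$. Follow these tours by the reverse of tour (i) of $B(I_{x_ry})$. The result is a tour, which we call the \emph{star tour} of these edges. It starts within distance two of $I+y$ and ends at $I_{x_ry}$.

If $b=k+1$, then (iii) gives in the same way a star tour for edges $xy_1,\dots,xy_r$ with $y_1<\dots<y_r$. It starts within distance two of $I-x$ and ends at $I_{xy_r}$.

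\smallskip\noindent\emph{Case 1: $b=k+1$.}
All children $I-x$ and $I+y$ are leaves. As long as an edge of $H(I)$ remains, choose a non-isolated vertex $x\in X(I)$, and let $y$ be the largest vertex still adjacent to it. Concatenate
\begin{itemize}
\item the ideal $I-x$,
\item the star tour of the remaining edges at $x$, which ends at $I_{xy}$,
\item the reversed star tour of the other remaining edges at $y$, if any, which starts at some $I_{x'y}$,
\item the ideal $I+y$.
\end{itemize}
This is a tour from $I-x$ to $I+y$. Delete $x$ and $y$ from the graph and repeat. For each vertex left over at the end, the corresponding leaf forms a tour by itself.

These tours partition $B(I)\setminus\{I\}$, and their ends are exactly the children $I-x$ and $I+y$. Any two of these ends have distance at most two. So we may list the tours after $I$ in any order and with any orientations. This gives (i)--(iii).

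\smallskip\noindent\emph{Case 2: $b\ge k+2$.}
Let $Y(I)=\{y_1<\dots<y_m\}$ and $v_i=I+y_i$. Let $\Gamma_i$ be the star tour of all edges at $y_i$, which may be empty. Start with $I$. For $i=1,\dots,m-1$, append the reverse of $\Gamma_i$ and then a tour of $B(v_i)$ from $v_i$ to $v_i+y_{i+1}$, using Lemmas~\ref{lem:siblings} and~\ref{lem:upper}. All steps have distance at most two. Indeed, round $i$ is preceded by a neighbor of $v_i$, and the reverse of a non-empty $\Gamma_i$ starts at a neighbor of $v_i$ and ends within distance two of $v_i$.

If $m\ge1$, we are now at a neighbor of $v_m$. Append a tour of $B(v_m)$ that starts within distance one of $v_m$ and ends at $v_m$, and then append $\Gamma_m$. Finally, for any $m$, append all leaves $I-x$. If the ideal before them is some $I_{x_0y_m}$, we begin with $I-x_0$. Otherwise it is $I$ or $v_m$, and any leaf may come first. This proves (i).

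For (ii), keep the first of these leaves in place, and follow it by the prescribed leaf if the two are different. Move all other leaves $I-x$ to the front of the tour, before $I$.
\end{proof}

For the root, tour (i) is a cyclic $2$-Gray code of $\id_{a,b}(P)$.

\subsection{Ranges with one or two sizes}

Now let $k=a$ and $b=k+1$. The following lemma uses Sekanina's argument~\cite{sekanina} for traversing the cube of a tree.

\begin{lemma}\label{lem:narrow}
Let $I$ be a central node. Then $B(I)$ has a $3$-Gray code that starts at $I$ and ends within distance one of $I$. The central nodes of $B(I)$ have a $6$-Gray code that starts at $I$ and ends within distance two of $I$.
\end{lemma}

\begin{proof}
We use induction. For the first code, list $I$. Then, for each $y\in Y(I)$, list the codes of all branches $B(I_{xy})$, followed by $I+y$. A step to some $I_{xy}$ starts within distance one of $I$ or of some $I_{x'y}$, so it has distance at most three. A step to $I+y$ has distance at most two.

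For the second code, list $I$ and then the reversed codes of its central children. Each connecting step spans at most three edges of $T^*$, and each edge changes two elements.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
For all $a\ge0$ and $b\ge a+2$, there is a poset $P$ such that $\id_{a,b}(P)$ has no $1$-Gray code. There is a poset for which $\id_{5,6}(P)$ has no $2$-Gray code, and one for which $\id_{10,10}(P)$ has no $5$-Gray code.
\end{proposition}

\begin{proof}
In a sufficiently large antichain, the ideals of size $b$ outnumber all smaller ideals by more than one. No two of them are neighbors, which proves the first claim.

For the other claims, take disjoint chains $C_1,\dots,C_5,C'_1,\dots,C'_5$ with $\ell$ elements each, and put all of $C_i$ below all of $C'_j$ whenever $i\ne j$. Let $\rho=C_1\cup\dots\cup C_5$. If an ideal both omits elements of $\rho$ and contains elements outside $\rho$, then all these elements lie in $C_i\cup C'_i$ for a single $i$. So the ideals of size $5\ell$ are $\rho$ and the ideals $I_{i,t}$, $1\le t\le \ell$, in which the top $t$ elements of $C_i$ are exchanged for the bottom $t$ elements of $C'_i$.

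For $\ell=1$, the ideals of size six are the sets $\rho\cup C'_i$. The only other members of $\id_{5,6}(P)$ within distance two of $I_{i,1}$ are $\rho$ and $\rho\cup C'_i$. For $\ell=2$, the only other ideals of size ten within distance five of $I_{i,2}$ are $\rho$ and $I_{i,1}$. In either case, at least three of the five ideals $I_{i,\ell}$ are not ends of a given listing. Each of them would have to be listed next to $\rho$, which is impossible.
\end{proof}

\section{Worst-case delay in polynomial space}\label{sec:delay}

In this section, we compute the codes of Section~\ref{sec:gray} while storing only a polynomial part of $T^*$.

\paragraph{Description of the algorithm}
Each of the constructions above is a recursive procedure on $T^*$. The call for a node $v$ receives a direction and possibly a prescribed end. It decides on an order of $v$ and the branches of its children, and on the arguments for the children. Given the children sorted by their labels, this takes time linear in their number plus one. (In Case~1 of Lemma~\ref{lem:central}, each adjacency list is scanned at most once.) Every branch is listed contiguously, the depth is at most $n$, and a node has at most $n^2$ children. For the $6$-Gray code, only central nodes are called.

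Entering or leaving a call changes at most two elements of the current ideal. We keep its symmetric difference with the last visited ideal in a doubly linked list indexed by the elements. At each visit, this list has at most six entries and is reported as the change.

\begin{lemma}\label{lem:branch}
For each node $v$, the subtree of $T^*$ on $B(v)$ can be constructed, with sorted lists of children, in at most $C(|B(v)|+n^c)$ steps. Here $C$ and $c\ge3$ are absolute constants.
\end{lemma}

\begin{proof}
Let $W$ be $[1,\hi(v)]$, $[\lo(v),\hi(v)]$ or $[\lo(v),n]$, according as $|v|$ is larger than, equal to or smaller than $k$. The path from a node $K$ to the root $[k]$ undoes the differences between the two from the outside in: first on one side until the size is $k$, and then in pairs. Hence $B(v)$ consists of the nodes that agree with $v$ on $W$. These are the nodes between $D=\dn(v\cap W)$ and $U=P\setminus\up(W\setminus v)$.

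The root of $T[D,U]$ is $v$. Indeed, $v=D$ if $|v|>k$, and $v=U$ if $|v|<k$, while for $|v|=k$ the set $v\setminus D$ is an initial segment of $U\setminus D$. For $K\in B(v)\setminus\{v\}$, the parent of $K$ in $T$ lies in $B(v)$. The changed element, $\tp(K)$ or $\gap(K)$, thus lies in $U\setminus D$, and $K$ has the same parent in $T[D,U]$. Now apply Proposition~\ref{prop:core}, reattach the central nodes, and sort all children by one radix sort.
\end{proof}

Put $M=n^{c+3}$. A call is \emph{stored} if its branch is already in memory, and \emph{open} otherwise. The call for the root is open. An open call computes its children directly from the definition. It then runs the constructions of Lemma~\ref{lem:branch} for all children to be called in parallel, one step of each in turn. It stops as soon as at most one run is unfinished, or every unfinished run has made $2CM$ steps. The children with finished runs give stored calls. The other runs are discarded, and their children give open calls. The memory is released when the call returns, so the total space is polynomial.

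\paragraph{Complexity analysis}

\begin{lemma}\label{lem:total}
The call for a node $v$ takes time $\Oh(|B(v)|+M)$, including all recursive calls.
\end{lemma}

\begin{proof}
This is clear for stored calls, so let the call for $v$ be open. An open call is \emph{branching} if it has at least two open children. In that case, each open child has used up its $2CM$ steps, so its branch has more than $M$ nodes.

The finished runs of an open call, and the resulting stored calls, cost $\Oh(n^{c+2})$ plus a constant per node of the stored branches. If there is just one unfinished run, it is longer than the longest finished run by at most one step. A branching call spends a further $\Oh(M)$ steps per open child.

The open calls at and below $v$ form a tree, say with $\ell$ leaves. It has at most $(n+1)\ell$ nodes, and at most $2\ell$ of them are children of branching calls. The stored branches are disjoint, so the total time is $\Oh(|B(v)|+\ell M)$. If $\ell\ge2$, assign to each leaf its nearest ancestor, possibly itself, that is a child of a branching call. These $\ell$ nodes have disjoint branches with more than $M$ nodes each. Hence $\ell M\le|B(v)|$.
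\end{proof}

Let $t(i)$ be the time of the $i$-th visit. We put $t(0)=0$ and count the termination as one more visit. Set $d=\min\{\omega,n-k\}$ for the $6$-Gray code, and $d=1$ for the other codes.

\begin{lemma}\label{lem:gap}
There are $\tau=\Oh(d)$ and $\Delta=\Oh(n^3M)$ such that $t(j)-t(i)\le\tau(j-i)+\Delta$ for all $i\le j$.
\end{lemma}

\begin{proof}
At most $2(n+1)$ calls are active at one of the two visits. Each spends $\Oh(n^2M)$ steps outside its recursive calls. All other work between the visits belongs to $\Oh(n^3)$ disjoint branches, which are listed completely during this period. We apply Lemma~\ref{lem:total} to each of them.

For the $2$- and $3$-Gray codes, all nodes of these branches are visited. For the $6$-Gray code, each unvisited node is an upper child of a visited node $I$ in the same branch. Since $Y(I)$ is an antichain in $P\setminus I$, there are at most $d$ such children for each $I$.
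\end{proof}

We turn this into a worst-case bound with the output queue of Uno~\cite{uno}, as do Brenner and Fink~\cite{bf}. We include the short argument.

\begin{lemma}\label{lem:queue}
The same listing can be produced with delay $\Oh(\tau)$, using $\Oh(\Delta+\tau)$ additional space and initialization time.
\end{lemma}

\begin{proof}
Let the recursion write its changes into a queue of capacity $q=\lceil\Delta/\tau\rceil+1$, and suspend it whenever the queue is full. First run it until the queue is full or the recursion ends. This takes $\Oh(\Delta+\tau)$ steps by Lemma~\ref{lem:gap}. Then alternate between reporting one change from the queue and running the recursion for up to $\tau$ steps.

Suppose that a change is due while the queue is empty and the recursion has not ended. Let $e$ changes have been reported since the queue was last full. In this period, the recursion has made $e\tau$ steps, beginning right after a visit, and has produced only $e-q$ changes. But $e\tau\ge\tau(e-q+1)+\Delta$, which contradicts Lemma~\ref{lem:gap}.
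\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:central}(i) to the root if $b\ge a+2$, and Lemma~\ref{lem:narrow} if $b=a+1$. Lemmas~\ref{lem:gap} and~\ref{lem:queue} with $d=1$ give the bounds on time and space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single} and Corollary~\ref{cor:sorted}]
Use the second code of Lemma~\ref{lem:narrow}, with $a=k$ and $b=k+1$. Its delay is $\Oh(\min\{\omega,n-k\})$ by Lemma~\ref{lem:queue}. Without the queue, its total time is $\Oh(N_k+N_{k+1}+M)$ by Lemma~\ref{lem:total}. By duality, we also obtain delay $\Oh(\min\{\omega,k\})$ and total time $\Oh(N_k+N_{k-1}+M)$. To achieve the smaller total time, run both versions in parallel without output, and repeat the one that ends first.

For the corollary, concatenate the codes for $k=0,\dots,n$, always using the first version; the sizes $0$ and $n$ are trivial. The code for size $k$ ends within distance two of $[k]$, and the next one starts at $[k+1]$. The total time is $\Oh(\sum_k N_k)+n^{\Oh(1)}$.
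\end{proof}

\begin{remark}
We do not know whether constant delay is possible for $a=b$ in all posets. This case contains the problem of listing all balanced complete bipartite subgraphs of a bipartite graph with classes $A$ and $A'$. To see this, let $x\prec y$ whenever $x\in A$ and $y\in A'$ are not adjacent. The ideals of size $|A|$ are then the sets $(A\setminus R)\cup S$, where $R\subseteq A$ and $S\subseteq A'$ have equal size and are completely joined.
\end{remark}

\end{document}
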